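# Robust Estimation for Tensor Data under Mode Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a data tensor, one faulty subject, sensor or time point spoils a whole slice, and faulty slices can occur along several modes at once. The statistical and computational limits of estimation under such mode contamination have been posed as an open problem. We determine both limits for the Gaussian location model, for arrays of any fixed order and any shape. An estimator built from a new notion, slice depth, attains the minimax rate. A semidefinite relaxation attains a second rate, which can be polynomially slower. Under the partite hypergraph planted clique conjecture, the second rate is optimal among polynomial-time estimators, up to logarithmic factors. As a consequence, contaminated tensor PCA has a computational gap even at signal strengths where the clean problem has none.

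## 1 Introduction

Multiway arrays are a basic form of data in imaging, genomics and network analysis. Their theory has advanced quickly, and the statistical and computational limits are now understood for tensor PCA [11, 21], tensor SVD [25] and tensor clustering [18]. These limits concern data in which every entry follows the model. Gross errors, however, are usually attached to an index, so they affect an entire slice. If only one mode is affected, its slices are independent observations, and robust statistics in the tradition of Huber [12] applies. With two or more affected modes this reduction fails, because one bad column already touches every row. Maleki et al. [20, Section 3.4.2] single out the statistical and computational limits under such *mode contamination* as a major challenge. In this paper, we resolve it for location estimation.

Fix $k\ge1$, and let $\mathcal E=[n_1]\times\cdots\times[n_k]$, $N=\prod_jn_j$ and $n_*=\max_jn_j$. The clean data are
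$$Y_e=\theta+Z_e\in\mathbb R^p,\qquad Z_e\overset{iid}\sim N(0,I_p),\qquad e\in\mathcal E.$$
An adversary who sees $Y$ selects sets $O_j\subset[n_j]$ with $|O_j|\le\epsilon n_j$. We observe an array $X$ that is arbitrary except that
$$X_e=Y_e\quad\text{whenever } e_j\notin O_j\text{ for all }j\in[k].\tag{1}$$
The case $k=1$ is classical robust mean estimation. The case $k=2$ describes $p$ matrices that share their bad rows and columns.

Our starting point is the work of Chen, Gao and Ren [5] on $k=1$. They showed that Tukey's depth [24] and their matrix depth attain the minimax rate $p/n\vee\epsilon^2$, which is the maximum of the clean rate and a modulus of continuity. Their argument projects the data onto each direction and uses the fact that contamination moves a depth by at most $\epsilon$. We carry this idea to arrays by measuring depth in deleted slices. The minimax rate under squared loss turns out to be
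$$\mathcal M=\frac pN\vee\frac{\epsilon^2n_*}{N}.$$

For $k=1$, this rate is attainable in polynomial time up to a logarithmic factor [7]; see also [15]. Arrays behave differently. Put $t_0=\sqrt p$ and $t_j=1\vee\epsilon\sqrt{n_j}$ for $j\in[k]$, so that $\mathcal M=\max_jt_j^2/N$. We show that the polynomial-time rate is
$$\mathcal M_{\rm poly}=\mathcal M\vee\frac{t_0t_1\cdots t_k}{N}.\tag{2}$$
If $\epsilon\ge n_j^{-1/2}$ for all $j$, the new term equals $\epsilon^k\sqrt{p/N}$. For example, take a single unknown number, an $n\times n\times n$ array and a constant $\epsilon$. The minimax rate is $n^{-2}$, and the polynomial-time rate is $n^{-3/2}$.

The closest earlier work concerns Erdős–Rényi graphs with corrupted nodes, a Bernoulli counterpart of $k=2$ and $p=1$. Acharya et al. [1] and Chen, Ding, Hua and Tiegel [4] gave polynomial-time estimators that are within logarithmic factors of the statistical lower bound. This agrees with (2), where a gap requires at least three large $t_j$. We are not aware of earlier optimal rates for $k\ge3$, or for $k=2$ with growing $p$.

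Several of our tools come from elsewhere. Defining depth through deletions follows Rousseeuw and Hubert [22], and interlacing statistics of subsamples are used in differential privacy [8, 16]. Sum-of-squares programs with Boolean selection variables come from [10, 14]. The device of fixing the error direction in their analysis is from [13]. Our spectral certificate is a rectangular version of those in [2, 11]. The hardness proof uses the Gaussianization of [19] and the dense Bernoulli rotations of Brennan and Bresler [3].

The main contribution is the characterization (2). The statistical bounds and the guarantee for the algorithm are unconditional. The computational lower bounds rest on a conjecture from [3], stated below as Assumption 3.1.

Section 2 introduces slice depth and derives the minimax rate. Section 3 gives the polynomial-time estimator and the matching lower bound. Section 4 treats tensor PCA, and Section 5 discusses consequences and limitations. All proofs are in Section 6.

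We end the introduction with notation. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $S^{p-1}$ for the unit sphere, and $\mathbf 1$ for a vector of ones. For $J\subset[k]$, let $n_J=\prod_{j\in J}n_j$. For a function on a finite set, $\operatorname{osc}(f)=\max f-\min f$. Constants $C,c>0$, and those hidden in $\lesssim$, depend only on $k$ unless stated otherwise. An unlabeled supremum is over the parameter and all adversaries, which may be randomized. As is usual in average-case reductions, we allow sampling of Gaussian variables and ignore their rounding.

## 2 Prologue: Slice Depth and the Minimax Rate

### 2.1 Slice Depth

Let $\mathcal B(\alpha)$ be the set of tuples $A=(A_1,\dots,A_k)$ with $A_j\subset[n_j]$ and $|A_j|\le\alpha n_j$. Unions and inclusions are taken componentwise. Deleting the slices in $A$ leaves the subarray $\mathcal E_A=\prod_j([n_j]\setminus A_j)$. For a real function $f$ on $\mathcal B(3/4)$, define
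$$q_\alpha(f)=\min_{A\in\mathcal B(\alpha)}\ \max_{B\in\mathcal B(3/4-\alpha)}f(A\cup B),\qquad0\le\alpha\le3/4.$$
Let $\mathcal U$ be a $1/4$-net of $S^{p-1}$ with $|\mathcal U|\le9^p$. Let $f_u(A)$ be the mean of $u^TX_e$ over $\mathcal E_A$. The *slice depth* of $\eta\in\mathbb R^p$ is
$$\mathcal D_{\mathcal U}(\eta,X)=\min_{u\in\mathcal U}\inf\{\alpha:q_\alpha(f_u)<u^T\eta\},$$
where $\inf\emptyset=3/4$. It is the fraction of slices that must be deleted before the means of all large remaining subarrays lie on one side of $\eta$. For $k=1$, with single observations in place of large subarrays, this is Tukey's depth relative to $\mathcal U$.

The analysis in [5] uses an explicit formula for the population depth. We have no such formula, so we average the depth contours $q_\alpha$ over a range of levels. Define
$$T(f)=4\int_{1/4}^{1/2}q_\alpha(f)\,d\alpha,\qquad\hat\theta\in\arg\max_{\eta\in\mathbb R^p}\min_{u\in\mathcal U}\{T(f_u)-u^T\eta\}.$$
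Thus $\hat\theta$ is the point that lies deepest with respect to the averaged contours. It does not depend on $\epsilon$.

### 2.2 Location

**Theorem 2.1.** *Assume $\epsilon\le1/4$. For every $\delta\in(0,1/2)$, every $\theta$ and every adversary,*
$$\|\hat\theta-\theta\|^2\le C\left(\mathcal M+\frac{\log(1/\delta)}N\right)$$
*with probability at least $1-\delta$.*

Treating the entries as an unstructured sample with a fraction $k\epsilon$ of outliers would give the contamination term $\epsilon^2$. Slice depth reduces it by the factor $n_*/N$. The next theorem shows that nothing more can be gained.

**Theorem 2.2.** *For every $\epsilon\in[0,1]$,*
$$\inf_{\hat\theta}\sup\mathbb P\{\|\hat\theta-\theta\|^2\ge c\mathcal M\}\ge1/4.$$

The term $\epsilon^2n_*/N$ is the modulus of continuity for the slices of the longest mode. Statistically, therefore, contaminating all modes costs no more than contaminating that one.

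### 2.3 Covariance Matrix

The same construction gives an array version of matrix depth. Suppose now that $Y_e\overset{iid}\sim N(0,\Sigma)$, and let $f_u(A)$ be the root mean square of $u^TX_e$ over $\mathcal E_A$. Let $\beta$ be the value of $\mathbb ET(f_u)$ for clean data with $\Sigma=I_p$. Define
$$\hat\Gamma\in\arg\min_{\Gamma\succeq0}\max_{u\in\mathcal U}|u^T\Gamma u-T(f_u)^2|,\qquad\hat\Sigma=\hat\Gamma/\beta^2.$$

**Theorem 2.3.** *Assume $\epsilon\le1/4$, $\delta\in(0,1/2)$ and $p+\log(1/\delta)\le N$. With probability at least $1-\delta$,*
$$\|\hat\Sigma-\Sigma\|^2\le C\|\Sigma\|^2\left(\mathcal M+\frac{\log(1/\delta)}N\right).$$
*The rate $\mathcal M$ is minimax optimal over $\|\Sigma\|\le2$.*

## 3 Robust Location Estimation in Polynomial Time

### 3.1 A Semidefinite Relaxation

Slice depth minimizes over a first deletion, and then tests the result against a direction and a second deletion. We keep this structure and replace the criterion by a polynomial.

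For an array $V$ and a tuple $x=(x_1,\dots,x_k)$ with $x_j\in\mathbb R^{n_j}$, write
$$x_e=\prod_jx_{je_j},\qquad V[u;x]=\sum_{e\in\mathcal E}x_e\,u^TV_e.$$
Let $V_{ji}[u;x]$ be the same sum with $x_j$ replaced by the $i$th coordinate vector. The tuple $(x_J,x')$ uses $x_j$ for $j\in J$ and $x_j'$ in the other modes.

Put $s_j=\lfloor\epsilon n_j\rfloor$. Let $\mathcal W$ be the set of tuples $w$ with $w_j\in\{0,1\}^{n_j}$ and $\sum_iw_{ji}=n_j-s_j$. For $w,z\in\mathcal W$, define
$$m(w)=\frac{\sum_ew_eX_e}{\prod_j(n_j-s_j)},\qquad V_e=X_e-m(w),\qquad y_{ji}=w_{ji}z_{ji},\qquad b_{ji}=w_{ji}(1-z_{ji}).$$
Here $y$ marks the slices that survive both deletions, and $b$ marks those removed only by the second. The criterion is
$$F(u,w,z)=H^2+\sum_{j=1}^ks_j\sum_{i=1}^{n_j}w_{ji}V_{ji}[u;y]^2,\qquad H=\sum_{J\subset[k]:\,|J|\ge2}V[u;b_J,y].$$
For $k=1$ we have $H=0$, and $\max_uF$ is a multiple of the top eigenvalue of the retained sample covariance. For $k\ge2$, the term $H$ measures the residual where deleted slices of different modes cross.

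A *pseudo-expectation* of degree $2D$ on a set $\Omega$ is a linear functional $\tilde{\mathbb E}$ on the functions on $\Omega$ given by polynomials of degree at most $2D$. It must satisfy $\tilde{\mathbb E}1=1$, and $\tilde{\mathbb E}h^2\ge0$ whenever $\deg h\le D$. Consider the program
$$\min_{\tilde{\mathbb E}}\ \max_{\tilde{\mathbb E}'}\ \tilde{\mathbb E}\,\tilde{\mathbb E}'F(u,w,z),\tag{3}$$
where $\tilde{\mathbb E}$ acts on $w\in\mathcal W$ and $\tilde{\mathbb E}'$ acts on $(u,z)\in S^{p-1}\times\mathcal W$. Our estimator is $\tilde\theta=\tilde{\mathbb E}m(w)$, for any $\tilde{\mathbb E}$ that solves (3) up to additive error one.

For fixed $k$ and $D$, program (3) is a bilinear saddle problem over two bounded spectrahedra of polynomial dimension. The uniform distributions on the two domains have explicit rational moments. They identify the polynomials that vanish on each domain, and they provide relative interior points. The ellipsoid method [9] therefore computes $\tilde\theta$ in polynomial time.

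**Theorem 3.1.** *Assume $\epsilon\le1/4$. There is a degree $D$, depending only on $k$, such that*
$$\sup\mathbb E\|\tilde\theta-\theta\|^2\le C\mathcal M_{\rm poly}\log(2pN).$$

### 3.2 A Computational Lower Bound

We use a weak form of the partite hypergraph planted clique conjecture of [3], which also underlies the results of [17].

**Assumption 3.1.** *Fix $r\ge3$. Consider $K\ell$ vertices divided into $K$ known parts of size $\ell$, where $K=o(\ell)$. Under $H_0$, every set of $r$ vertices is a hyperedge independently with probability $1/2$. Under $H_1$, one vertex is in addition chosen uniformly from each part, and all hyperedges among the chosen vertices are added. Then, for every randomized polynomial-time test, the sum of the two error probabilities has limit inferior at least $1/2$ as $\ell\to\infty$.*

The condition $K=o(\ell)$ is the usual one: the clique is of smaller order than the square root of the number of vertices. We consider the regimes
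$$p=\lfloor n^{a_0}\rfloor,\qquad n_j=\lfloor n^{a_j}\rfloor,\qquad\epsilon=\epsilon_0n^{-a},\tag{4}$$
with arbitrary rational $a,a_0,\dots,a_k\ge0$ and rational $\epsilon_0\in(0,1/4]$.

**Theorem 3.2.** *Suppose Assumption 3.1 holds. For each regime (4), there is a constant $C$ such that every randomized polynomial-time estimator satisfies*
$$\limsup_{n\to\infty}\ \sup\mathbb P\left\{\|\hat\theta-\theta\|^2\ge\frac{\mathcal M_{\rm poly}}{(\log n)^C}\right\}\ge\frac14.$$

Theorems 3.1 and 3.2 together establish (2). The source of the new term can be described informally. A unit vector $v_j$ with mean zero can be constant, of size about $\sqrt{\epsilon/n_j}$, outside a fraction $\epsilon$ of its coordinates. Adding a spike $\lambda v_0\otimes\cdots\otimes v_k$ then shifts a large subarray by a constant vector of squared length about $\lambda^2\epsilon^k/N$. The remaining slices count as contamination. Such a spike stays hidden from efficient algorithms until $\lambda^2$ reaches about $\sqrt{pN}$.

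## 4 Extension to Tensor Principal Component Analysis

Let $k\ge2$ and $p=n_1=\cdots=n_k=n$. Consider the rank-one model of order $k+1$,
$$Y_e=\lambda'v_{1e_1}\cdots v_{ke_k}\,v_0+Z_e,\qquad v_0\in S^{n-1},\quad v_1,\dots,v_k\in\{\pm n^{-1/2}\}^n,\quad\lambda'\ge\lambda.$$
All factors are unknown, and the data are contaminated as in (1). The goal is to estimate $v_0$ under the loss $\sin^2\angle(\hat v,v_0)$.

For clean tensors of order three, Zhang and Xia [25] showed that the optimal rate $n/\lambda^2$ is attained in polynomial time once $\lambda\ge Cn^{3/4}$. Computation is then an obstacle only for weak signals. Mode contamination does not worsen the statistical rate.

**Theorem 4.1.** *Assume $\epsilon\le1/4$. There is an estimator with $\sin^2\angle(\hat v,v_0)\le Cn/\lambda^2$ with probability at least $1-e^{-n}$.*

It does, however, create a computational obstacle for strong signals.

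**Theorem 4.2.** *Suppose Assumption 3.1 holds. Let $\epsilon$ be as in (4) with $a<1/2$, and let $\lambda=n^{a'}$ for any rational $a'\ge(k+1)/4$. There is a constant $C$, depending on the regime, such that every randomized polynomial-time estimator satisfies*
$$\limsup_{n\to\infty}\ \sup\mathbb P\left\{\sin^2\angle(\hat v,v_0)\ge\frac{\epsilon^kn^{(k+1)/2}}{\lambda^2(\log n)^C}\right\}\ge\frac14.$$

For order three and $a<1/4$, efficient estimators thus lose a factor $\epsilon^2\sqrt n$, up to logarithms, however large $a'$ is.

## 5 Discussion

### 5.1 The Number of Tolerable Slices

Take $n_1=\cdots=n_k=n$ and $p\le n$. Slice depth preserves the clean rate $p/N$ with up to order $\sqrt{np}$ bad slices per mode, whatever the value of $k$. For polynomial-time estimators, (2) gives the threshold $\sqrt n\,p^{1/(2k)}$, up to logarithmic factors. The two thresholds agree for independent observations. For growing $p$, they separate as soon as a second mode can be contaminated.

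### 5.2 Scope of the Results

The upper bounds allow the adversary to see the data. The contamination in the reduction is independent of the noise, so the gap does not come from adaptivity.

We have not determined the exact logarithmic factor in the polynomial-time rate, and we give no algorithm matching Theorem 4.2. We have also used one value of $\epsilon$ for all modes. Program (3) requires this value and a known noise covariance, and it is too large for routine use.

## 6 Proofs of Main Results

### 6.1 Auxiliary Lemmas

We use three standard facts.

**(F1)** An $L$-Lipschitz function of a standard Gaussian vector is within $L\sqrt{2x}$ of its mean with probability at least $1-2e^{-x}$.

**(F2)** [6] Let $d\le d'$. With probability at least $1-2e^{-x^2/2}$, all $d$ singular values of a standard Gaussian $d\times d'$ matrix are within $\sqrt d+x$ of $\sqrt{d'}$.

**(F3)** [23] Let $S_i$ be independent centered random $d\times d$ matrices. Put $v=\|\sum_i\mathbb ES_iS_i^T\|\vee\|\sum_i\mathbb ES_i^TS_i\|$ and $L^2=\mathbb E\max_i\|S_i\|^2$. Then $\mathbb E\|\sum_iS_i\|\lesssim\sqrt{v\log(2d)}+L\log(2d)$.

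The first lemma shows that contamination shifts the depth contours by at most $\epsilon$ in level.

**Lemma 6.1.** *Let $\epsilon\le1/4$ and $O\in\mathcal B(\epsilon)$. If $f(A)=f'(A)$ whenever $A\supset O$, then $|T(f')-T(f)|\le4\epsilon\operatorname{osc}(f)$.*

*Proof.* Let $\alpha\le3/4-\epsilon$, and let $A$ attain the minimum in $q_\alpha(f)$. Then $A\cup O\in\mathcal B(\alpha+\epsilon)$. For $B\in\mathcal B(3/4-\alpha-\epsilon)$ we have $O\cup B\in\mathcal B(3/4-\alpha)$, and so
$$f'(A\cup O\cup B)=f(A\cup O\cup B)\le q_\alpha(f).$$
Hence $q_{\alpha+\epsilon}(f')\le q_\alpha(f)$. The roles of $f$ and $f'$ can be exchanged, which gives
$$q_{\alpha+\epsilon}(f)\le q_\alpha(f')\le q_{\alpha-\epsilon}(f),\qquad1/4\le\alpha\le1/2.$$
Now integrate over $\alpha$. Shifting the interval of integration by $\epsilon$ changes the integral of $q_\alpha(f)$ by at most $\epsilon\operatorname{osc}(f)$. ∎

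**Lemma 6.2.** *Let $G$ be a standard Gaussian $d_1\times\cdots\times d_m$ tensor with $m\ge2$, and put $d=\prod_ld_l$. There is a random $\gamma>0$ with $\mathbb E\gamma\lesssim\max_ld_l+\sqrt d\log(2d)$ such that*
$$\gamma\prod_l\|x_l\|^2-\langle G,x_1\otimes\cdots\otimes x_m\rangle^2$$
*is a sum of squares of polynomials of degree $m$.*

*Proof.* Suppose $d_1$ is the largest dimension. Split the other modes into two groups, always adding the next mode to the group with the smaller product of dimensions. The final products $P\ge Q$ satisfy $P\le d_1Q$, and hence $P\le\sqrt d$.

View the slices of the first mode as $P\times Q$ matrices $G_i$. Let $\xi$ and $\eta$ be the tensor products of the $x_l$ in the two groups. Define symmetric matrices $M_i$ by
$$(M_i)_{(a,b),(a',b')}=(G_i)_{ab'}(G_i)_{a'b}.$$
Then $(\xi^TG_i\eta)^2=(\xi\otimes\eta)^TM_i(\xi\otimes\eta)$. With $\gamma=\|\sum_iM_i\|$, the polynomial in the lemma equals
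$$\Big\{\|x_1\|^2\sum_i(\xi^TG_i\eta)^2-\Big(\sum_ix_{1i}\,\xi^TG_i\eta\Big)^2\Big\}+\|x_1\|^2(\xi\otimes\eta)^T\Big(\gamma I-\sum_iM_i\Big)(\xi\otimes\eta).$$
The first part is a sum of squares by Lagrange's identity. So is the second, because its middle matrix is positive semidefinite.

We have $\mathbb EM_i=I$ and $M_i^2=G_iG_i^T\otimes G_i^TG_i$. Thus $\|M_i\|=\|G_i\|^2$, and Wick's formula gives $\mathbb EM_i^2=(PQ+2)I$. Apply (F3) to $M_i-I$. Here $v\le2d$, and (F2) gives $L\lesssim P+\log(2d_1)\lesssim\sqrt d$. The bound on $\mathbb E\gamma$ follows. ∎

The last lemma is a standard Gaussianization step [3, 19].

**Lemma 6.3.** *For $0<\mu\le1/2$, there is a randomized map that sends the bit $1$ to $N(\mu,1)$ and a fair bit to a law within total variation $e^{-c/\mu^2}$ of $N(0,1)$. It can be run by rejection sampling with acceptance probability at least $1/2$.*

*Proof.* Let $\phi_\mu$ be the density of $N(\mu,1)$, and put
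$$\omega=\int(\phi_\mu-2\phi_0)_+\le\mathbb P\{N(0,1)>\mu^{-1}\log2-\mu/2\}\le e^{-c/\mu^2}.$$
Send $1$ to $\phi_\mu$ and $0$ to $(2\phi_0-\phi_\mu)_+/(1+\omega)$. The average of these two densities is within $\omega$ of $\phi_0$ in $L_1$. To sample the second, draw from $\phi_0$ and accept with probability $(1-\phi_\mu/(2\phi_0))_+$. ∎

### 6.2 Proofs of the Results in Section 2

Both upper bounds follow from one master theorem.

**Theorem 6.1.** *Let $(\xi_e)_{e\in\mathcal E}$ be i.i.d. $N(0,1)$. Let $f(A)$ be either the mean or the root mean square of $\xi_e$ over $\mathcal E_A$. For $\epsilon\le1/4$ and $x\ge1$, with probability at least $1-4e^{-x}$,*
$$|T(f)-\mathbb ET(f)|+4\epsilon\operatorname{osc}(f)\le C\,\frac{\sqrt x+\epsilon\sqrt{n_*}}{\sqrt N}.\tag{5}$$

*Proof.* For $A\in\mathcal B(3/4)$ we have $|\mathcal E_A|\ge4^{-k}N$, so $f(A)$ is $2^kN^{-1/2}$-Lipschitz in $\xi$. Minima, maxima and averages preserve the Lipschitz constant. Hence (F1) bounds the first term.

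For the mean, $\mathbb Ef(A)=0$. For the root mean square, $|\mathbb Ef(A)-1|\le|\mathcal E_A|^{-1/2}$. There are at most $2^{kn_*}$ tuples $A$. By (F1) and a union bound, $\operatorname{osc}(f)\lesssim\sqrt{(n_*+x)/N}$ with probability at least $1-2e^{-x}$. ∎

In the next two proofs, take $x=p\log9+\log(4/\delta)$ and let $r$ be the right side of (5). With probability at least $1-\delta$, inequality (5) holds for the standardized clean projections in all directions $u\in\mathcal U$. We work on this event.

*Proof of Theorem 2.1.* The values $f_u(A)$ computed from $X$ and from $Y$ agree when $A\supset O$. Also, $T(af+a')=aT(f)+a'$ for $a\ge0$. Lemma 6.1 and (5) therefore give
$$|T(f_u)-u^T\theta-\beta_0|\le r\quad\text{for all }u\in\mathcal U,$$
where $\beta_0=\mathbb ET(f)$ does not depend on $u$. The objective defining $\hat\theta$ is at least $\beta_0-r$ at $\eta=\theta$. Thus $u^T(\hat\theta-\theta)\le2r$ for all $u\in\mathcal U$. The net property gives $\|\hat\theta-\theta\|\le8r/3$. ∎

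*Proof of the upper bound in Theorem 2.3.* Put $\sigma_u^2=u^T\Sigma u$. The same argument gives $|T(f_u)-\beta\sigma_u|\le r\sigma_u$. Comparing $\hat\Gamma$ with the feasible point $\beta^2\Sigma$, we obtain
$$\|\hat\Gamma-\beta^2\Sigma\|\le2\max_{u\in\mathcal U}|u^T(\hat\Gamma-\beta^2\Sigma)u|\le4\|\Sigma\|\,r(2\beta+r).$$
Since $r\lesssim1$, it remains to show that $\beta\ge c$. Choose $\tau$ with $\mathbb P\{|\xi_e|\le\tau\}=4^{-k-1}$. By Markov's inequality, with probability at least $1/2$, at most $4^{-k}N/2$ entries satisfy $|\xi_e|\le\tau$. On that event $\min_Af(A)\ge\tau/\sqrt2$. Hence $\beta\ge\tau/(2\sqrt2)$. ∎

*Proofs of Theorem 2.2 and the lower bound in Theorem 2.3.* The term $p/N$ is classical. For location, Anderson's lemma with increasingly diffuse Gaussian priors bounds the minimax probability below by $\mathbb P\{\chi_p^2\ge cp\}\ge1/2$. For covariance, it is [5, Theorem 3.2] with $\epsilon=0$.

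For the second term we use the modulus of continuity argument of [5]. Put $\tau=(\epsilon/4)\sqrt{n_*/N}$ and fix a unit vector $v$. Compare $\theta=0$ with $\theta=\tau v$, or $\Sigma=I_p$ with $\Sigma=I_p+\tau vv^T$. A slice of the longest mode has $N/n_*$ entries. By Pinsker's inequality, its two laws are within total variation $(\tau/2)\sqrt{N/n_*}=\epsilon/8$.

Couple the two arrays slice by slice. By Markov's inequality, they differ in at most $\epsilon n_*$ slices with probability at least $7/8$. On this event, the adversary replaces the first array by the second. The observed laws are then within total variation $1/8$. Every estimator therefore has error at least $\tau/2$ with probability at least $7/16$ under one of them. ∎

### 6.3 Proof of Theorem 3.1

If $\epsilon=0$, the estimator is the sample mean, so assume $\epsilon>0$. Put
$$R=N\mathcal M_{\rm poly}=p\vee\epsilon^2n_*\vee t_0t_1\cdots t_k.$$

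For polynomials in $(u,w,z)$, write $f\preceq h$ if $h-f$ agrees on $S^{p-1}\times\mathcal W\times\mathcal W$ with a sum of squares of polynomials. Every degree below is bounded in terms of $k$, and we take $D$ to exceed them all. The relation is preserved when variables are fixed at points of their domains, and pseudo-expectations respect it.

Sums of squares are closed under sums and products. The Cauchy–Schwarz inequality holds for $\preceq$, and $\pm u^TSu\preceq\|S\|$ for every fixed matrix $S$.

Let $\bar y=\mathbf 1-y$. If $x_j$ is $b_j$ or $\bar y_j$, its entries satisfy $x_{ji}^2=x_{ji}$, and
$$0\preceq x_{ji}\preceq1,\qquad\|x_j\|^2=\sum_ix_{ji}\preceq2s_j,\qquad\sum_ib_{ji}\preceq s_j.\tag{6}$$
Indeed, $b_{ji}\preceq1-z_{ji}$ and $\bar y_{ji}\preceq(1-w_{ji})+(1-z_{ji})$. By Cauchy–Schwarz, for any polynomials $h_i$,
$$\Big(\sum_ix_{ji}h_i\Big)^2\preceq2s_j\sum_ix_{ji}h_i^2.\tag{7}$$
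When $x_j=b_j$, the factor $2s_j$ can be replaced by $s_j$.

The next lemma collects all that we need from the noise. Write $\zeta_{ji}=Z_{ji}[u;y]$.

**Lemma 6.4.** *There is a function $\Psi\ge NR$ of $Z$ alone, with $\mathbb E\Psi\lesssim NR\log(2pN)$, such that the following hold for every $j\in[k]$.*

1. *$s_j\sum_iZ_{ji}[u;x_J,\mathbf 1]^2\preceq\Psi$ whenever $J\ne\emptyset$, $j\notin J$, and $x_l\in\{b_l,\bar y_l\}$ for $l\in J$.*
2. *$\pm s_j\big(\sum_i\zeta_{ji}^2-N\big)\preceq\Psi$.*
3. *For every fixed unit vector $u$, both $s_j\sum_i\bar y_{ji}\zeta_{ji}^2\preceq\Psi$ and $Z[u;y]^2\preceq\Psi$, as polynomials in $(w,z)$.*

*Proof.* Call a nonnegative function of $Z$ *admissible* if its mean is at most $CNR\log(2pN)$. It suffices to bound each expression by an admissible variable, and then to let $\Psi$ be $NR$ plus their sum.

For $I\subset[k]$, sum $Z$ over the modes outside $I$ and divide by $\sqrt{N/n_I}$. The result $G^I$ is a standard Gaussian tensor with dimensions $p$ and $(n_l)_{l\in I}$.

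*Part 1.* For now, allow $J=\emptyset$. Let $\gamma$ be given by Lemma 6.2 for $G^{J\cup\{j\}}$, and set
$$v_i=\sqrt{n_jn_J/N}\;Z_{ji}[u;x_J,\mathbf 1].$$
Substitute $u$, $v$ and $(x_l)_{l\in J}$ into that lemma. The multilinear form becomes $\|v\|^2$. By (6),
$$\|v\|^4\preceq\gamma'\|v\|^2,\qquad\gamma'=(2\epsilon)^{|J|}n_J\gamma.$$
The identity
$$\gamma'(\gamma'-\|v\|^2)=(\gamma'-\|v\|^2)^2+(\gamma'\|v\|^2-\|v\|^4)$$
then gives $\|v\|^2\preceq\gamma'$. Consequently,
$$s_j\sum_iZ_{ji}[u;x_J,\mathbf 1]^2\preceq N(2\epsilon)^{|J|+1}\gamma.\tag{8}$$
If $J\ne\emptyset$, the right side is admissible, because
$$\epsilon^{|J|+1}\big(p+n_*+\sqrt{pn_jn_J}\big)\le3R.$$
It is also admissible if $J=\emptyset$ and $n_j\le p$, since then $\mathbb E\gamma\lesssim p\log(2pN)$.

*Part 2.* Expanding $y=\mathbf 1-\bar y$ gives
$$\zeta_{ji}=\sum_{J\subset[k]\setminus\{j\}}(-1)^{|J|}\zeta_i^J,\qquad\zeta_i^J=Z_{ji}[u;\bar y_J,\mathbf 1].\tag{9}$$
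If $n_j\le p$, the claim follows from (8) and $s_jN\le NR$. Assume then that $p<n_j$, and square (9). The products $\zeta_i^J\zeta_i^{J'}$ with both sets nonempty are controlled by Part 1 and $\pm2hh'\preceq h^2+h'^2$.

Let $\Gamma=G^{\{j\}}\in\mathbb R^{p\times n_j}$. Then
$$\pm s_j\Big(\sum_i(\zeta_i^\emptyset)^2-N\Big)\preceq\epsilon N\|\Gamma\Gamma^T-n_jI_p\|.$$
By (F2), the right side has mean at most $C\epsilon N\sqrt{pn_j}\le CNR$.

It remains to treat $\zeta_i^\emptyset\zeta_i^J$ with $J\neq\emptyset$. For $e\in\prod_{l\in J}[n_l]$, let $\Gamma_e\in\mathbb R^{p\times n_j}$ be the section of $G^{J\cup\{j\}}$ at $e$, and let $\bar y_e=\prod_{l\in J}\bar y_{le_l}$. Then
$$\sum_i\zeta_i^\emptyset\zeta_i^J=\frac N{n_j\sqrt{n_J}}\sum_e\bar y_e\,u^TS_eu,$$
where
$$S_e=\tfrac14\{(\Gamma+\Gamma_e)(\Gamma+\Gamma_e)^T-(\Gamma-\Gamma_e)(\Gamma-\Gamma_e)^T\}.$$
Each matrix $\Gamma\pm\Gamma_e$ has i.i.d. centered Gaussian entries with variance $2\pm2n_J^{-1/2}$. By (F2) and a union bound, the variable $\omega=\max_e\|S_e-n_jn_J^{-1/2}I_p\|$ satisfies $\mathbb E\omega\lesssim\sqrt{pn_j}\log(2N)$. Since $\bar y_e\succeq0$ and $\sum_e\bar y_e\preceq(2\epsilon)^{|J|}n_J$,
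$$\pm s_j\sum_i\zeta_i^\emptyset\zeta_i^J\preceq N(2\epsilon)^{|J|+1}\big(n_j+\sqrt{n_J}\,\omega\big).$$
This bound is admissible because $|J|\ge1$.

*Part 3.* We first bound $s_j\sum_i\bar y_{ji}(\zeta_i^J)^2$ for each $J\subset[k]\setminus\{j\}$. We may assume $s_j\ge1$. For $J\ne\emptyset$, use $\bar y_{ji}\preceq1$ and Part 1.

For $J=\emptyset$, the quantities $h_i=(\zeta_i^\emptyset)^2$ are numbers, because $u$ is fixed. Let $\tau$ be the $2s_j$th largest of them. By (6),
$$\sum_i\bar y_{ji}h_i\preceq\sum_i(h_i-\tau)_++2s_j\tau\le\frac N{n_j}\max_{|S|=2s_j}\|\Gamma_S\|^2,$$
where $\Gamma_S$ consists of the columns of $G^{\{j\}}$ in $S$. The maximum does not depend on $u$. By (F2) and a union bound, its mean is at most $C(p+s_j\log(2n_j))$. After multiplication by $s_j$, the bound is admissible.

The first claim now follows from (9). For the second, expand
$$Z[u;y]=\sum_{I\subset[k]}(-1)^{|I|}Z[u;\bar y_I,\mathbf 1].$$
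The square of the term $I=\emptyset$ is at most $\|\sum_eZ_e\|^2$, which has mean $Np$. For $I\ne\emptyset$, pick $j\in I$. By (7), the squared term is bounded by $2s_j\sum_i\bar y_{ji}(\zeta_i^{I\setminus\{j\}})^2$, which was just treated. ∎

*Proof of Theorem 3.1.* Enlarge each $O_j$ to size exactly $s_j$, and let $g\in\mathcal W$ indicate the slices outside these sets. Put
$$\Delta=\theta-m(w),\qquad\nu_j=\sum_iy_{ji},\qquad h_j=u^T\Delta\prod_{l\ne j}\nu_l,\qquad F_0=N\sum_js_j.$$
By (6) and $\epsilon\le1/4$, we have $n_j/2\preceq\nu_j\preceq n_j$. If $w=g$ or $z=g$, then $y$ vanishes on all contaminated slices. In either case,
$$V[u;y]=Z[u;y]+u^T\Delta\prod_j\nu_j,\qquad V_{ji}[u;y]=\zeta_{ji}+h_j\quad(i\notin O_j).\tag{10}$$

*Step 1: the value of (3) is at most $F_0+C\Psi$.* Fix $w=g$, and keep $(u,z)$ as variables. Now $\Delta$ is a fixed vector. Part 3 of Lemma 6.4, evaluated at $w=z=g$, shows that $N^2\|\Delta\|^2\lesssim\Psi$.

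Every entry that appears in $H$ is clean, so there $V_e=Z_e+\Delta$. The square of the contribution of $\Delta$ is $\preceq CN^2\|\Delta\|^2$. After expanding $y=\mathbf 1-\bar y$, the contribution of $Z$ is a signed sum of boundedly many terms $Z[u;x_I,\mathbf 1]$, with $|I|\ge2$ and $x_l\in\{b_l,\bar y_l\}$. By (7) and Part 1, each has square $\preceq2\Psi$. Hence $H^2\preceq C\Psi$.

Next, (10) and Part 2 give
$$\begin{aligned}s_j\sum_ig_{ji}V_{ji}[u;y]^2&\preceq(1+\epsilon)s_j\sum_i\zeta_{ji}^2+(1+\epsilon^{-1})s_jn_jh_j^2\\&\preceq(1+\epsilon)(s_jN+\Psi)+2N^2\|\Delta\|^2.\end{aligned}$$
Since $\epsilon s_jN\le NR\le\Psi$, we conclude that $F(u,g,z)\preceq F_0+C\Psi$. Evaluation at $g$ is feasible for the minimization in (3), so the claim of this step follows.

Evaluation at $(u,g)$ is feasible for the maximization in (3). The computed $\tilde{\mathbb E}$ therefore satisfies
$$\tilde{\mathbb E}F(u,w,g)\le F_0+C\Psi\quad\text{for every unit vector }u.\tag{11}$$

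*Step 2: (11) implies the error bound.* Fix $z=g$ and a unit vector $u$, and keep $w$ as the variable. The definition of $m(w)$ gives $V[u;w]=0$. Expanding $w=y+b$ yields
$$-V[u;y]=H+\sum_j\sum_ib_{ji}V_{ji}[u;y].$$
Apply Cauchy–Schwarz and (7), and then substitute $b=w-y$. This gives
$$\frac{V[u;y]^2}{k+1}\preceq H^2+\sum_js_j\sum_ib_{ji}V_{ji}[u;y]^2=F-\sum_js_j\sum_iy_{ji}V_{ji}[u;y]^2.\tag{12}$$
The last sum involves only clean entries. By (10) and $\nu_j\succeq n_j/2$,
$$\begin{aligned}\sum_iy_{ji}V_{ji}[u;y]^2&=\sum_iy_{ji}\zeta_{ji}^2+2h_jZ[u;y]+\nu_jh_j^2\\&\succeq\sum_i\zeta_{ji}^2-\sum_i\bar y_{ji}\zeta_{ji}^2-\frac2{n_j}Z[u;y]^2.\end{aligned}$$
By Parts 2 and 3 of Lemma 6.4, $s_j$ times this expression is $\succeq s_jN-C\Psi$. Thus (12) gives
$$V[u;y]^2\preceq(k+1)(F-F_0+C\Psi),$$
and (11) implies $\tilde{\mathbb E}V[u;y]^2\lesssim\Psi$.

Finally, (10) and $\prod_j\nu_j\succeq2^{-k}N$ give
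$$4^{-k}N^2(u^T\Delta)^2\preceq2V[u;y]^2+2Z[u;y]^2.$$
It follows that
$$\big(u^T(\theta-\tilde\theta)\big)^2=\big(\tilde{\mathbb E}\,u^T\Delta\big)^2\le\tilde{\mathbb E}(u^T\Delta)^2\lesssim\Psi/N^2.$$
This holds for every unit vector $u$, so $\|\tilde\theta-\theta\|^2\lesssim\Psi/N^2$. Taking expectations completes the proof. ∎

### 6.4 Proof of Theorem 3.2

By Theorem 2.2, we only need to treat the term $t_0\cdots t_k/N$. Choose a positive integer $d$ such that $da$ and all $d_j=da_j$ are integer multiples of three. We work along the sequence $n=\ell^{2d}$, so that $p=\ell^{2d_0}$ and $n_j=\ell^{2d_j}$. In this subsection, constants may depend on the regime.

Call a mode $j\in[k]$ *active* if $a_j>2a$. For large $\ell$, active modes have $t_j=\epsilon\ell^{d_j}\ge\epsilon_0\ell$, and inactive modes have $t_j=1$. Put
$$r=d_0+\sum_{j\text{ active}}d_j.$$
If $r=0$, then $t_0\cdots t_k=1$ and Theorem 2.2 suffices. Otherwise $r\ge3$. Let $\kappa=\lfloor\ell/\log\ell\rfloor$, and take an instance of Assumption 3.1 with $K=r\kappa$ parts.

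*Step 1: a Gaussian tensor.* Divide the parts into $r$ groups of $\kappa$ parts each. Keep the indicators of the hyperedges that have one vertex in each group. They form a tensor of order $r$. Apply Lemma 6.3 to each entry with $\mu=1/\log\ell$, stopping the rejection sampler after $\ell$ trials. There are at most $\ell^{2r}$ entries, so the total error in total variation is $o(1)$.

Merge $d_j$ of the $r$ modes into a single mode $j$, for $j=0$ and for each active $j$. This mode has $m_j=(\kappa\ell)^{d_j}$ indices. Products of parts divide them into $\kappa^{d_j}$ known blocks of size $L_j=\ell^{d_j}$. For inactive $j$, put $m_j=1$ and $x_j=1$.

Up to total variation $o(1)$, the resulting tensor $W$ is standard Gaussian under $H_0$. Under $H_1$, given the clique, it is standard Gaussian plus
$$\mu\,x_0\otimes x_1\otimes\cdots\otimes x_k.$$
For $j=0$ and for active $j$, the vector $x_j$ is binary and has exactly one nonzero coordinate in each block.

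*Step 2: making the factors constant outside small sets.* We construct matrices $U_j$ with $\|U_j\|\le1$, without using the clique. Let $U_0:\mathbb R^{m_0}\to\mathbb R^p$ pad with zeros. For inactive $j$, let $U_j=c_j\mathbf 1\in\mathbb R^{n_j\times1}$ with $c_j=n_j^{-1/2}$.

For active $j$, put $\rho=\epsilon/4$, and draw an $L_j\times L_j$ matrix $\Xi_j$ with i.i.d. Bernoulli$(\rho)$ entries. Note that $\rho L_j=t_j/4\gtrsim\ell$. By Chernoff's bound, (F3) and Markov's inequality, the following hold with probability $1-o(1)$:
$$\text{every column of }\Xi_j\text{ has at most }2\rho L_j\text{ ones},\qquad\|\rho\mathbf 1\mathbf 1^T-\Xi_j\|\le\sqrt{\rho L_j}\log\ell.$$
If this event fails, the test below answers arbitrarily.

Let $P_j\in\{0,1\}^{n_j\times m_j}$ have exactly one nonzero entry in each row and at most $2n_j/m_j$ in each column. Such a matrix exists because $m_j\le n_j$, and it satisfies $\|P_j\|^2\le2n_j/m_j$. Define
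$$U_j=\frac{P_j\,\big(I_{\kappa^{d_j}}\otimes(\rho\mathbf 1\mathbf 1^T-\Xi_j)\big)}{\sqrt{2n_j/m_j}\,\sqrt{\rho L_j}\,\log\ell}.$$
The block diagonal matrix maps each block of $x_j$ to a column of $\rho\mathbf 1\mathbf 1^T-\Xi_j$. The image therefore equals $\rho$ outside at most $2\rho m_j$ coordinates. Hence $U_jx_j$ equals a constant $c_j$ outside a set $O_j$ of size at most $4\rho n_j=\epsilon n_j$, where
$$n_jc_j^2=\frac{\rho\,\kappa^{d_j}}{2\log^2\ell}\gtrsim\frac{t_j}{(\log\ell)^{d_j+2}}.$$

*Step 3: the contaminated array.* Let $U=U_0\otimes\cdots\otimes U_k$, so that $\|U\|\le1$. With an independent standard Gaussian $W'$, set
$$X=UW+(I-UU^T)^{1/2}W'.$$
Up to the error in Step 1, the noise in $X$ is standard Gaussian. Under $H_0$, the array $X$ is clean and has $\theta=0$. Under $H_1$, given the clique and the $\Xi_j$, it satisfies (1) with
$$\theta=\mu\,c_1\cdots c_k\,U_0x_0.$$
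For a sufficiently large $C$ and all large $\ell$,
$$\|\theta\|^2=\frac{\mu^2\kappa^{d_0}}N\prod_{j=1}^kn_jc_j^2\ge4\tau^2,\qquad\text{where }\tau^2=\frac{t_0\cdots t_k}{N(\log n)^C}.\tag{13}$$

Given a polynomial-time estimator, reject $H_0$ when $\|\hat\theta(X)\|\ge\tau$. This test runs in time polynomial in $\ell$. The sum of its error probabilities is at most
$$2\sup\mathbb P\{\|\hat\theta-\theta\|\ge\tau\}+o(1).$$
By Assumption 3.1, the supremum has limit inferior at least $1/4$ along our sequence. ∎

### 6.5 Proofs of the Results in Section 4

*Proof of Theorem 4.1.* For an array $V$, let $\|V\|_{\rm inj}$ be the maximum of $V[u;x]$ over unit vectors $u,x_1,\dots,x_k$. Restricting to a subarray does not increase this norm. A union bound over nets of the $k+1$ spheres shows that $\|Z\|_{\rm inj}\le C_0\sqrt n$ with probability at least $1-e^{-n}$.

Choose $A\in\mathcal B(\epsilon)$ and a rank-one tensor $\hat\Theta$ such that $X-\hat\Theta$, restricted to $\mathcal E_A$, has norm at most $C_0\sqrt n$. On the event above, $O$ and the true signal $\Theta$ form one such pair. Let $\hat v$ be the unit factor of $\hat\Theta$ in mode zero.

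On $\mathcal E_{A\cup O}$, the tensor $\Theta-\hat\Theta$ has norm at most $2C_0\sqrt n$. The restriction of each $v_j$ to $[n]\setminus(A_j\cup O_j)$ has squared length at least $1/2$. Evaluate $\Theta-\hat\Theta$ at the normalized restrictions and at a unit vector $u\perp\hat v$ with $u^Tv_0=\sin\angle(\hat v,v_0)$. This gives
$$2^{-k/2}\lambda\sin\angle(\hat v,v_0)\le2C_0\sqrt n.\qquad∎$$

*Proof of Theorem 4.2.* Run the reduction of Section 6.4 with $a_0=\cdots=a_k=1$. Let $v$ be the last coordinate vector of $\mathbb R^p$. Since $m_0<p$, the vector $\theta$ is orthogonal to $v$. Add $\lambda N^{-1/2}v$ to every $X_e$. The result follows the model of Section 4, with $v_j=n^{-1/2}\mathbf 1$ for $j\ge1$ and
$$\lambda'v_0=\sqrt N\theta+\lambda v.$$
Under $H_0$ we have $v_0=v$. For large $n$, we also have $4N\tau^2\le t_0\cdots t_k=\epsilon^kn^{(k+1)/2}\le\lambda^2$. Under $H_1$, inequality (13) therefore gives
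$$\sin^2\angle(v_0,v)=\frac{N\|\theta\|^2}{N\|\theta\|^2+\lambda^2}\ge\frac{2N\tau^2}{\lambda^2}.$$
Reject $H_0$ when $\sin^2\angle(\hat v,v)\ge N\tau^2/(2\lambda^2)$. The sine of the angle is a metric on lines, so either kind of error implies $\sin^2\angle(\hat v,v_0)\ge N\tau^2/(2\lambda^2)$. Assumption 3.1 now yields the theorem, after increasing $C$. ∎
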